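\documentclass[11pt]{article}

\usepackage{fullpage, amsfonts, amsmath, amsthm, amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\s{{\mathfrak s}}
\def\del{{\partial}}
\def\HF{\widehat{HF}}

\begin{document}

\title{A changemaker obstruction for quasi-alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Issa proved that a Montesinos link is quasi-alternating exactly when its branched double cover is an L-space bounding definite 4-manifolds of both signs with torsion-free first homology, and he asked how far this description extends. We show that it fails for infinitely many hyperbolic arborescent knots, all of which have thin Khovanov, odd Khovanov and knot Floer homology. The proof rests on a new lattice obstruction to being quasi-alternating, which we derive from the surgery exact triangle.
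\end{abstract}

\section{Introduction.}

This note concerns the problem of recognizing {\em quasi-alternating links}. Ozsv\'ath and Szab\'o introduced these links in \cite{OSdouble} as a class on which an induction with exact triangles works as well as it does for alternating links. Membership in the class is certified by a finite list of diagrams. Non-membership is harder to establish, because the definition allows every crossing of every diagram of the link.

We first recall the definition, along with its analogue for 3-manifolds, due to Greene and Levine \cite{GL}. Write $\Sigma(L)$ for the double cover of $S^3$ branched along a link $L$, and write $|Y|$ for the order of $H_1(Y;\Z)$. Three closed 3-manifolds form a {\em triad} if they are fillings of one manifold with torus boundary along slopes of pairwise distance one.

\begin{defin}
The {\em quasi-alternating links} form the smallest class which contains the unknot, and which contains $L$ whenever it contains the two resolutions $L_0, L_1$ of a crossing of $L$ and $\det L = \det L_0 + \det L_1$. The {\em formal L-spaces} form the smallest class which contains $S^3$, and which contains $Y$ whenever it contains the other two members $Y', Y''$ of a triad and $|Y| = |Y'| + |Y''|$.
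\end{defin}

\noindent If $L$ is quasi-alternating, then $\Sigma(L)$ is a formal L-space. Moreover, $L$ has the following three properties \cite{OSdouble, MO, ORS}.
\begin{itemize}
\item[(L)] $\Sigma(L)$ is an L-space.
\item[(D)] $\Sigma(L)$ bounds a positive definite and a negative definite smooth 4-manifold, both with $H_1 = 0$.
\item[(T)] $L$ is {\em thin}: its reduced Khovanov and odd Khovanov homology over $\Z$, and its knot Floer homology over $\Z/2\Z$, are free and lie on the single diagonal prescribed by the signature.
\end{itemize}

Greene showed that (T) is not sufficient. The knot $11n_{50}$ is thin, but Donaldson's theorem shows that it violates (D) \cite{Gthin}. Greene and Watson used (D) to find infinitely many thin, non-quasi-alternating knots of a single determinant \cite{GW}. Qazaqzeh and Chbili gave a test of another kind, which compares the degree of the $Q$-polynomial with the determinant \cite{QC}.

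In the other direction, Issa classified the quasi-alternating Montesinos links, completing the work of \cite{CO, QCQ}. He deduced that a Montesinos link is quasi-alternating {\em if and only if} it satisfies (L) and (D) \cite{Issa}. This is a four-dimensional counterpart to the characterization of alternating links by definite spanning surfaces \cite{Gdefinite, Howie}, and it has been used to determine the formal L-space surgeries on torus knots \cite{BKM}. Issa asked to what extent it holds for other links. Some restriction is clearly needed. The connected sum of the torus knot $T_{3,5}$ with its mirror satisfies (L) and (D), since its double cover bounds a homology ball, but it violates (T). The substantive question is therefore whether (L), (D) and (T) together force a link to be quasi-alternating.

Theorem \ref{thm:examples} shows that they do not. The counterexamples are arborescent knots whose trees have two branch points, one more than the trees of Montesinos links. They are hyperbolic, they pass the $Q$-polynomial test, and both of their definite 4-manifolds can be taken simply connected. To rule them out we prove Theorem \ref{thm:obstruction}, a new necessary condition for a formal L-space, which applies to the boundary of every negative definite plumbing tree. Property (D) is proved by stacking 2-handle cobordisms, one for each triad, and it retains only the total cobordism. We keep the individual layers. The exact triangle carries a sharp 4-manifold across each of them, and the last layer is the trace of an L-space surgery on a knot in $S^3$, to which Greene's changemaker theorem applies.

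We also record a sufficient condition: the link of a sandwiched tree is quasi-alternating (Proposition \ref{prop:sandwiched}). The two conditions settle every member of our family. We do not obtain a classification of all quasi-alternating arborescent links.

\section{Plumbings and sharp 4-manifolds.}\label{s:background}

All 4-manifolds are smooth, compact and oriented. Let $X$ be negative definite, with $H_1(X;\Z) = 0$ and with boundary a rational homology sphere $Y$. We write $\Lambda(X)$ for $H_2(X;\Z)$ with the negative of its intersection pairing. This is a positive definite lattice of determinant $|Y|$. Every spin$^c$ structure $\s$ on $X$ satisfies
\begin{equation}\label{eqn:d}
c_1(\s)^2 + b_2(X) \leq 4\, d(Y, \s|_Y),
\end{equation}
where $d$ is the correction term \cite{OSabs}. We call such an $X$ {\em sharp} if every spin$^c$ structure on $Y$ has an extension for which (\ref{eqn:d}) is an equality.

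A sublattice of $\Z^N$ is {\em primitive} if the quotient is torsion-free. A vector $\sigma \in \Z^N$ is a {\em changemaker} if, after permuting its coordinates and changing their signs, we have $0 \leq \sigma_i \leq 1 + \sigma_1 + \cdots + \sigma_{i-1}$ for all $i$. In particular, a non-zero changemaker has a coordinate equal to $\pm 1$.

\begin{thm}[{Greene \cite[Theorem 3.3]{Gcabling}}]\label{thm:changemaker}
Let $K \subset S^3$ be a knot and $p$ a positive integer. Suppose that $S^3_p(K)$ is an L-space and bounds a sharp 4-manifold $X$. Then $\Lambda(X)$ embeds in $\Z^{b_2(X)+1}$ orthogonally to a changemaker $\sigma$ with $\sigma \cdot \sigma = p$.
\end{thm}

Now let $G$ be a tree with an integer weight $b(v)$ at each vertex. Let $X(G)$ be the plumbing of disk bundles over spheres with Euler numbers $-b(v)$, and let $Y(G)$ be its boundary. The lattice $\Lambda(G)$ has the vertices as a basis, with $v \cdot v = b(v)$, with $v \cdot w = -1$ for adjacent vertices, and with all other products zero. We call $G$ {\em definite} if $\Lambda(G)$ is positive definite. If $G$ is definite and at most two vertices have weight less than their valence, then $X(G)$ is sharp \cite[Corollary 1.5]{OSplumbed}.

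Plumbing bands with $-b(v)$ half-twists along $G$ gives a surface in $S^3$. Its boundary is an {\em arborescent link} $L(G)$, and $\Sigma(L(G)) = Y(G)$. The construction involves choices, such as the order in which neighbors are attached to a band, and everything below holds for each choice. A vertex of weight $1$ and valence at most $2$ can be {\em blown down}: we delete it, lower the weights of its neighbors by one, and join the neighbors if there are two. This removes a $\overline{\mathbb{CP}}{}^2$ summand from $X(G)$, and $L(G)$ is also a link of the new tree \cite{BS}.

For a vertex $v$, let $G_v$ denote the result of lowering $b(v)$ by one. Consider a crossing in the band of $v$. One resolution removes a half-twist and yields $L(G_v)$. The other cuts the band and yields a connected sum of the links of the components of $G - v$, which we denote by $L(G-v)$. Expanding the determinant along the row of $v$ gives
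\begin{equation}\label{eqn:det}
\det \Lambda(G) = \det \Lambda(G_v) + \det \Lambda(G-v).
\end{equation}

A tree is {\em sandwiched} if its weights can be lowered so that it blows down to the empty graph. Such a tree is definite, and its subtrees are again sandwiched \cite{Spivakovsky}. See \cite{BP} for a description of these trees by lattice embeddings.

\begin{prop}\label{prop:sandwiched}
If $G$ is sandwiched, then $L(G)$ is quasi-alternating.
\end{prop}

\begin{proof}
We induct on the sum of the weights. If $G$ itself blows down to the empty graph, then $L(G)$ is the unknot. Otherwise some $G_v$ is sandwiched. By induction, $L(G_v)$ and the summands of $L(G-v)$ are quasi-alternating. So is $L(G-v)$, since we may resolve one summand at a time. All three lattices in (\ref{eqn:det}) are positive definite, so their determinants are those of the three links. Hence $L(G)$ is quasi-alternating.
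\end{proof}

\section{Statement of the results.}\label{s:statement}

The obstruction takes the following form.

\begin{thm}\label{thm:obstruction}
Let $Y \neq S^3$ be a formal L-space which bounds a sharp 4-manifold $X$. Then $\Lambda(X)$ embeds in some $\Z^N$ so that
\begin{itemize}
\item[(i)] $\Lambda(X)$ is primitive;
\item[(ii)] $\Lambda(X)^\perp$ contains no vector of norm $1$; and
\item[(iii)] $\Lambda(X)^\perp$ contains a non-zero changemaker.
\end{itemize}
\end{thm}

\noindent Condition (i) is the lattice-theoretic consequence of (D) used in \cite{Gthin, Issa}. The new content is that (ii) and (iii) hold at the same time.

The sharpness hypothesis is automatic when $X = X(G)$ for a definite tree $G$. Indeed, if $Y(G)$ is an L-space, then $G$ is the graph of a rational singularity \cite{Nlinks}, and the plumbing on such a graph is sharp \cite{Nplumbed}.

We turn to the examples. For $1 \leq k \leq n$, let $G(k,n)$ be the tree
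\[
\xymatrix@C=1.3em@R=1.1em{
 & & z \ar@{-}[d] & & & y_1 \ar@{.}[d] & & \\
 & & w \ar@{-}[d] & & & y_{k-1} \ar@{-}[d] & & \\
x_4 \ar@{-}[r] & x_3 \ar@{-}[r] & x_2 \ar@{-}[r] & x_1 \ar@{-}[r] & v \ar@{-}[r] & y_k \ar@{-}[r] & y_{k+1} \ar@{.}[r] & y_n
}
\]
in which $b(v) = k+3$, $b(w) = 3$, and all other weights are $2$. Abbreviate $L(k,n) = L(G(k,n))$, and define $X(k,n)$, $Y(k,n)$ and $\Lambda(k,n)$ likewise.

\begin{thm}\label{thm:examples}
Suppose that $n \geq \max\{4, 2k\}$. Then $L(k,n)$ has determinant $25(n+1) + 13k^2$, and the following hold.
\begin{itemize}
\item[(a)] $L(k,n)$ is thin, and $Y(k,n)$ is an L-space.
\item[(b)] If $5 \nmid k$, then $Y(k,n)$ bounds simply connected definite 4-manifolds of both signs.
\item[(c)] If $k = 1$, then $L(k,n)$ is quasi-alternating. If $k \geq 2$, then $Y(k,n)$ is not a formal L-space, so it is not the branched double cover of any quasi-alternating link.
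\end{itemize}
In particular, the links $L(2,n)$ with $n \geq 4$ even are distinct hyperbolic knots which satisfy {\em (L)}, {\em (D)} and {\em (T)} and are not quasi-alternating.
\end{thm}

\noindent We prove Theorem \ref{thm:obstruction} in \S\ref{s:obstruction} and Theorem \ref{thm:examples} in \S\ref{s:examples}.

\section{Derivation of the obstruction.}\label{s:obstruction}

We begin by moving a sharp 4-manifold across one triad. The use of the exact triangle to compare correction terms in this way goes back to \cite[Section 3]{OSdouble}; see \cite{McCoy} for a related statement about surgeries on a knot in $S^3$. Floer homology is taken over $\Z/2\Z$.

\begin{lem}\label{lem:step}
Let $(Y, Y', Y'')$ be a triad of L-spaces with $|Y| = |Y'| + |Y''|$, and let $X$ be a sharp 4-manifold with boundary $Y$. Then one of $Y', Y''$ bounds a sharp 4-manifold obtained by attaching a single 2-handle to $X$.
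\end{lem}

\begin{proof}
Let $J \subset Y$ be the core of the filling solid torus. After relabeling, $Y'$ is surgery on $J$ with some framing, and $Y''$ is surgery with the framing one higher. Let $W$ be the 2-handle cobordism from $Y$ to $Y'$. Capping off the core of the handle by a rational chain in $Y$ gives a generator of $H_2(W;\Q)$. Let $\delta \in \Q$ be its self-intersection. Then
\[
|Y'| = |\delta| \cdot |Y| \qquad \text{and} \qquad |Y''| = |\delta + 1| \cdot |Y|.
\]
So $|\delta| + |\delta+1| = 1$ with both terms non-zero, which means that $-1 < \delta < 0$. Therefore $X' = X \cup W$ is negative definite. Clearly $H_1(X';\Z) = 0$.

Consider the surgery exact triangle \cite{OSdouble}
\[
\cdots \to \HF(Y) \stackrel{F_W}{\longrightarrow} \HF(Y') \to \HF(Y'') \to \HF(Y) \to \cdots
\]
The dimension of $\HF(Y)$ is the sum of the other two dimensions. Hence the map out of $\HF(Y')$ vanishes, and $F_W$ is surjective.

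Fix a spin$^c$ structure $\mathfrak t$ on $Y'$. By surjectivity, $\mathfrak t$ extends to a spin$^c$ structure $\mathfrak u$ on $W$ with $F_{W,\mathfrak u} \neq 0$. The source and target of this map are one-dimensional, and they lie in degrees $d(Y, \mathfrak u|_Y)$ and $d(Y',\mathfrak t)$. The degree of the map is $(c_1(\mathfrak u)^2 + 1)/4$, because $W$ has Euler characteristic $1$ and signature $-1$ \cite{OSabs}. Thus
\[
4\, d(Y',\mathfrak t) = 4\, d(Y,\mathfrak u|_Y) + c_1(\mathfrak u)^2 + 1.
\]
Extend $\mathfrak u|_Y$ to a spin$^c$ structure $\s$ on $X$ which gives equality in (\ref{eqn:d}). The right side above becomes $c_1(\s \cup \mathfrak u)^2 + b_2(X')$. Hence $X'$ is sharp.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Formal L-spaces are L-spaces. Each one other than $S^3$ lies in a triad as in Lemma \ref{lem:step} whose other members are formal L-spaces. Applying the lemma repeatedly, we obtain sharp 4-manifolds
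\[
X = X_0 \subset X_1 \subset \cdots \subset X_m, \qquad m \geq 1,
\]
each built from the one before by attaching a 2-handle. Their boundaries $Y_i$ are formal L-spaces, and the orders $|Y_i|$ strictly decrease, so the process ends with $Y_m = S^3$. Put $\Lambda_i = \Lambda(X_i)$ for $i < m$. Since $H_1(X_i;\Z) = 0$, we have $\Lambda_{i+1}/\Lambda_i \cong \Z$ for $i < m-1$.

The last handle is a negative definite cobordism from $Y_{m-1}$ to $S^3$. With its orientation reversed, it is a positive definite 2-handle cobordism from $S^3$ to $Y_{m-1}$. So $Y_{m-1} = S^3_p(K)$ for some knot $K$, where $p = |Y_{m-1}| \geq 2$. Theorem \ref{thm:changemaker} embeds $\Lambda_{m-1}$ with finite index in $\sigma^\perp \subset \Z^N$, where $\sigma$ is a changemaker of norm $p$. As $\sigma$ has a coordinate $\pm 1$, the lattice $\sigma^\perp$ has determinant $p$. So does $\Lambda_{m-1}$, and therefore $\Lambda_{m-1} = \sigma^\perp$. Setting $\Lambda_m = \Z^N$, we have a chain
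\[
\Lambda(X) = \Lambda_0 \subset \Lambda_1 \subset \cdots \subset \Lambda_m = \Z^N
\]
with infinite cyclic quotients and strictly decreasing determinants. This gives (i) and (iii).

For (ii), suppose that a unit vector $e \in \Z^N$ is orthogonal to $\Lambda_i$ for some $i<m$. Write $\Lambda_{i+1} = \Lambda_i + \Z a$, and let $a^\perp$ be the component of $a$ orthogonal to $\Lambda_i$. Then
\[
(e \cdot a)^2 = (e \cdot a^\perp)^2 \leq a^\perp \cdot a^\perp = \frac{\det \Lambda_{i+1}}{\det \Lambda_i} < 1.
\]
The integer $e \cdot a$ therefore vanishes, and $e$ is orthogonal to $\Lambda_{i+1}$. By induction, a unit vector orthogonal to $\Lambda_0$ would be orthogonal to all of $\Z^N$, which is absurd.
\end{proof}

\section{Verification of the examples.}\label{s:examples}

\subsection{$G(k,n)$ is definite.}\label{ss:definite}

In this subsection and the next we allow all $1 \leq k \leq n$. Give $\Z^{n+8}$ the orthonormal basis $f_1, \dots, f_5$, $h_1, h_2$, $g_1, \dots, g_{n+1}$. The vectors
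\begin{equation}\label{eqn:embedding}
\begin{aligned}
x_i &= f_i - f_{i+1}, \qquad & w &= h_1 - f_1 - f_2, \qquad z = h_2 - h_1, \\
y_j &= g_j - g_{j+1}, & v &= -f_1 - h_1 - h_2 - (g_1 + \cdots + g_k)
\end{aligned}
\end{equation}
have the products prescribed by $G(k,n)$. Set
\[
\alpha = f_1 + \cdots + f_5 + 2h_1 + 2h_2, \qquad \beta = g_1 + \cdots + g_{n+1}.
\]
The vectors $x_1, \dots, x_4, w, z$ form a basis of $\alpha^\perp \subset \Z^7$, which has determinant $\alpha \cdot \alpha = 13$. The vectors $y_j$ form a basis of $\beta^\perp \subset \Z^{n+1}$, which has determinant $n+1$. Since $v \cdot \alpha = -5$ and $v \cdot \beta = -k$, the component of $v$ orthogonal to the other vertices has norm $25/13 + k^2/(n+1)$. Hence $G(k,n)$ is definite, (\ref{eqn:embedding}) is an embedding, and
\begin{equation}\label{eqn:determinant}
\det L(k,n) = \det \Lambda(k,n) = 25(n+1) + 13k^2.
\end{equation}

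We note two features of this embedding. First, $\Z^{n+8}/\Lambda(k,n)$ is generated by $f_1$ and $g_1$ subject to the one relation $5f_1 + kg_1 = 0$. So the embedding is primitive if and only if $5 \nmid k$. Second, when $5 \nmid k$, the orthogonal complement of $\Lambda(k,n)$ is generated by
\begin{equation}\label{eqn:tau}
\tau = k\alpha - 5\beta = (k,k,k,k,k,2k,2k,-5,\dots,-5).
\end{equation}

\subsection{$L(k,n)$ is thin.}\label{ss:thin}

The trees $G(k,k)$ and $G(1,n)$ are sandwiched. In both of them, $v$ is attached to an end of the path formed by the $y_j$. Lower $b(v)$ to $4$ and $b(x_4)$ to $1$, and blow down $x_4$ and $x_3$. What remains is a path, and it blows down as follows:
\[
(2,3,1,2,4,2,\dots,2) \to (2,2,1,4,2,\dots,2) \to (2,1,3,2,\dots,2) \to (1,2,2,\dots,2) \to \cdots \to \emptyset.
\]
By Proposition \ref{prop:sandwiched}, the links $L(k,k)$ and $L(1,n)$ are quasi-alternating, and so they are thin.

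Now fix $k$ and induct on $n > k$. Resolve a crossing in the band of $y_n$. One resolution is $L(k,n-1)$. In the tree of the other, $y_n$ has weight $1$, and we may blow down $y_n, y_{n-1}, \dots, y_1$ in this order. Each of the last $k$ steps lowers the weight of $v$ by one. We arrive at the star-shaped tree with central weight $2$ and legs $(2,2)$, $(3,2)$ and $(2,3)$. Up to mirror image, its link is the Montesinos knot with tangles $2/5$, $-2/5$ and $1/3$. This is $11n_{50}$, of determinant $25$.

Each of the three homology groups of $11n_{50}$ is free and lies on one diagonal \cite{Gthin}. The knot is ribbon, so its signature and its $s$ and $\tau$ invariants all vanish. Since the even and odd Khovanov theories agree modulo $2$, each diagonal is the one prescribed by the signature. Thus $11n_{50}$ is thin in the sense of (T).

A link is thin whenever the two resolutions of one of its crossings are thin and have non-zero determinants which add up to its own. This is the inductive step in the proofs of \cite[Theorems 1 and 2]{MO} and \cite[Proposition 5.2]{ORS}. By (\ref{eqn:determinant}) we have $\det L(k,n) = \det L(k,n-1) + 25$, so $L(k,n)$ is thin. The spectral sequence of \cite{OSdouble} then shows that $Y(k,n)$ is an L-space.

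\subsection{The embedding is unique.}\label{ss:unique}

From here on, assume that $n \geq \max\{4,2k\}$. We claim that every embedding of $\Lambda(k,n)$ in any $\Z^N$ is carried to (\ref{eqn:embedding}) by an automorphism of $\Z^N$. The argument is of the same kind as the one for $11n_{50}$ in \cite{Gthin}.

Consider a path of at least four vertices of weight $2$. Each vertex maps to a vector with two non-zero coordinates, both $\pm 1$. Two such vectors with the same support are congruent modulo $2$, so they have the same neighbors in the path. In a path of this length, that forces the two vertices to coincide. Hence consecutive vertices share exactly one coordinate, and the others share none. After changing signs, the path consists of the successive differences of a sequence of distinct basis vectors.

This applies to the $x_i$ and to the $y_j$. A vector orthogonal to such a path is constant on its support, which has at least five elements. If the vector has norm $2$, then it vanishes there. So the supports of the two paths and of $z$ are pairwise disjoint, and we may assume that $x_i$, $y_j$ and $z$ are as in (\ref{eqn:embedding}).

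The products of $w$ with the $x_i$ show that its $f$-coordinates are $(t,t,t+1,t+1,t+1)$ for some $t \in \Z$. They contribute at least $2$ to its norm, with equality only if $t = -1$. Since $w \cdot z = -1$, the $h$-coordinates contribute at least $1$. As $w \cdot w = 3$, we find that $w + f_1 + f_2$ is $h_1$ or $-h_2$. The automorphism $(h_1,h_2) \mapsto (-h_2,-h_1)$ fixes $z$ and exchanges the two cases, so we may assume that $w$ is as in (\ref{eqn:embedding}).

It remains to locate $v$. Its $f$-coordinates are $(r,r+1,r+1,r+1,r+1)$ for some $r \in \Z$. From $v \cdot z = v \cdot w = 0$, both of its $h$-coordinates equal $2r+1$. These seven coordinates contribute
\[
r^2 + 4(r+1)^2 + 2(2r+1)^2 \geq 3
\]
to the norm, with equality only if $r = -1$. The first $k$ of the $g$-coordinates equal some $c \in \Z$, and the rest equal $c+1$. Because $n + 1 - k > k$, they contribute
\[
kc^2 + (n+1-k)(c+1)^2 \geq k,
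\]
with equality only if $c = -1$. Since $v \cdot v = k+3$, equality holds in both places and $v$ has no other non-zero coordinate. This proves the claim.

\subsection{$Y(k,n)$ bounds definite 4-manifolds of both signs.}\label{ss:fillings}

Suppose that $5 \nmid k$. The plumbing $X = X(k,n)$ is simply connected and negative definite, so we need only produce the positive definite manifold.

Form a tree $H$ by attaching leaves of weight $1$ to $x_4$ and to $y_n$. Blow down these leaves, then $x_4$ and $x_3$, and then $y_n, \dots, y_1$. The result is the path $(2,3,1,2,3)$, which blows down further:
\[
(2,3,1,2,3) \to (2,2,1,3) \to (2,1,2) \to (1,1) \to (0).
\]
Hence $X(H)$ is $S^2 \times D^2$ blown up $n+8$ times. Gluing in $S^1 \times B^3$ gives the closed manifold $Z = \#^{n+8}\, \overline{\mathbb{CP}}{}^2$.

Let $W$ be the closure of $Z - X$. It is negative definite with boundary $-Y(k,n)$. It is built from $S^1 \times B^3$ by attaching the duals of the two 2-handles of the new leaves, so $\pi_1(W)$ is cyclic. By duality and excision,
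\[
H_1(W;\Z) \cong H^3(Z,X;\Z) \cong \operatorname{coker}\bigl(H^2(Z;\Z) \to H^2(X;\Z)\bigr).
\]
The embedding of $\Lambda(k,n)$ in $H_2(Z;\Z) \cong \Z^{n+8}$ is primitive by \S\ref{ss:unique} and \S\ref{ss:definite}, so this cokernel vanishes. Therefore $-W$ is simply connected and positive definite, with boundary $Y(k,n)$.

\subsection{$Y(k,n)$ is not a formal L-space when $k \geq 2$.}\label{ss:not formal}

Suppose that it is. The only vertices with weight less than their valence are $x_2$ and $y_k$, so $X(k,n)$ is sharp. Theorem \ref{thm:obstruction} then supplies an embedding of $\Lambda(k,n)$ in some $\Z^N$, and by \S\ref{ss:unique} we may take it to be (\ref{eqn:embedding}). Condition (i) forces $5 \nmid k$, and condition (ii) forces $N = n+8$. By condition (iii), some non-zero multiple of the vector $\tau$ of (\ref{eqn:tau}) is a changemaker, and so has a coordinate $\pm 1$. But every coordinate of $\tau$ has absolute value at least $2$. This is a contradiction.

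\subsection{The knots $L(2,n)$ are hyperbolic.}\label{ss:knots}

Let $n \geq 4$ be even. The determinant $25n + 77$ is odd, so $L(2,n)$ is a knot, and different values of $n$ give different knots. An arborescent knot is hyperbolic unless it is, up to mirror image, a $(2,q)$ torus knot, $T_{3,4}$ or $T_{3,5}$ \cite{BS, FG}. The first kind are quasi-alternating, and the other two have determinants $3$ and $1$. So $L(2,n)$ is hyperbolic.

Lastly, the plumbing diagram of $L(2,n)$ has one crossing for each half-twist, $2n+18$ in all. The degree of the $Q$-polynomial is less than the crossing number, and hence far below the determinant. So these knots also pass the test of \cite{QC}.

\bigskip

Part (a) of Theorem \ref{thm:examples} and the case $k=1$ of part (c) were proved in \S\ref{ss:thin}, part (b) in \S\ref{ss:fillings}, and the rest of part (c) in \S\ref{ss:not formal}. Together with (\ref{eqn:determinant}) and \S\ref{ss:knots}, this completes the proof.

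\begin{thebibliography}{99}

\bibitem{BKM} K. L. Baker, M. Kegel and D. McCoy, {\em Quasi-alternating surgeries}, arXiv:2409.09839.

\bibitem{BP} M. Beke and O. Plamenevskaya, {\em Planar multilinks and rational singularities}, arXiv:2605.18994.

\bibitem{BS} F. Bonahon and L. C. Siebenmann, {\em New geometric splittings of classical knots and the classification and symmetries of arborescent knots}, monograph, 2010.

\bibitem{CO} A. Champanerkar and P. Ording, {\em A note on quasi-alternating Montesinos links}, J. Knot Theory Ramifications 24 (2015).

\bibitem{FG} D. Futer and F. Gu\'eritaud, {\em Angled decompositions of arborescent link complements}, Proc. Lond. Math. Soc. 98 (2009).

\bibitem{Gthin} J. E. Greene, {\em Homologically thin, non-quasi-alternating links}, Math. Res. Lett. 17 (2010).

\bibitem{Gcabling} J. E. Greene, {\em L-space surgeries, genus bounds, and the cabling conjecture}, J. Differential Geom. 100 (2015).

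\bibitem{Gdefinite} J. E. Greene, {\em Alternating links and definite surfaces}, Duke Math. J. 166 (2017).

\bibitem{GL} J. E. Greene and A. S. Levine, {\em Strong Heegaard diagrams and strong L-spaces}, Algebr. Geom. Topol. 16 (2016).

\bibitem{GW} J. E. Greene and L. Watson, {\em Turaev torsion, definite 4-manifolds, and quasi-alternating knots}, Bull. Lond. Math. Soc. 45 (2013).

\bibitem{Howie} J. A. Howie, {\em A characterisation of alternating knot exteriors}, Geom. Topol. 21 (2017).

\bibitem{Issa} A. Issa, {\em The classification of quasi-alternating Montesinos links}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem{MO} C. Manolescu and P. Ozsv\'ath, {\em On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of G\"okova Geometry-Topology Conference 2007.

\bibitem{McCoy} D. McCoy, {\em Surgeries, sharp 4-manifolds and the Alexander polynomial}, Algebr. Geom. Topol. 21 (2021).

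\bibitem{Nplumbed} A. N\'emethi, {\em On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. 9 (2005).

\bibitem{Nlinks} A. N\'emethi, {\em Links of rational singularities, L-spaces and LO fundamental groups}, Invent. Math. 210 (2017).

\bibitem{ORS} P. Ozsv\'ath, J. Rasmussen and Z. Szab\'o, {\em Odd Khovanov homology}, Algebr. Geom. Topol. 13 (2013).

\bibitem{OSabs} P. Ozsv\'ath and Z. Szab\'o, {\em Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

\bibitem{OSplumbed} P. Ozsv\'ath and Z. Szab\'o, {\em On the Floer homology of plumbed three-manifolds}, Geom. Topol. 7 (2003).

\bibitem{OSdouble} P. Ozsv\'ath and Z. Szab\'o, {\em On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005).

\bibitem{QC} K. Qazaqzeh and N. Chbili, {\em A new obstruction of quasi-alternating links}, Algebr. Geom. Topol. 15 (2015).

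\bibitem{QCQ} K. Qazaqzeh, N. Chbili and B. Qublan, {\em Characterization of quasi-alternating Montesinos links}, J. Knot Theory Ramifications 24 (2015).

\bibitem{Spivakovsky} M. Spivakovsky, {\em Sandwiched singularities and desingularization of surfaces by normalized Nash transformations}, Ann. of Math. 131 (1990).

\end{thebibliography}

\end{document}
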